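# Boundary conditions of black hole perturbations without a Killing horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ingoing boundary condition for black hole (BH) perturbations is usually written with a constant surface gravity and a constant angular velocity. A rotating BH that violates circularity need not possess these constants, and its horizon need not be Killing or even smooth. We derive the boundary condition for coupled, charged and massive wave fields on such backgrounds, with no smallness assumption on the deviation from Kerr. It is governed by certain circles on the rotosurface, each with its own surface gravity, angular velocity and electric potential. When these surface gravities are positive, we prove that an explicit, finite amount of differentiability selects the retarded solution, gives a discrete quasinormal spectrum, and forces the modes to be smooth. The threshold is optimal. For analytic backgrounds with a nondegenerate rotosurface, the modes continue analytically through the horizon, even if it has creases. For the disformed Kerr BH, the condition has to be imposed only at the poles and the equator of the rotosurface.

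## I. Introduction

Frequency-domain calculations of black hole (BH) ringdown need a condition that removes waves emerging from the hole. For Kerr, Teukolsky required the field to be regular for an infalling observer [1]. Chung and Yunes treated small deformations of Kerr [2]. Xiong and Li [3] took Teukolsky's requirement as a postulate and applied it to neutral perturbations of a general stationary, axisymmetric and circular BH. For a mode $e^{-i\omega t+im\varphi}\phi(r,\theta)$ they obtained

$$\phi\sim(r-r_H)^{-i(\omega-m\Omega_H)/2\kappa_H}.\tag{1}$$

They left open the cases of non-circular metrics and of charged or massive fields.

For Killing horizons there is a rigorous theory. Vasy [4] and Warnick [5] showed that finite Sobolev regularity at the horizon defines a discrete set of quasinormal modes (QNMs). Vasy's estimates also survive sufficiently small deformations of Kerr–de Sitter, in a slightly reduced frequency range. Building on Galkowski and Zworski [6], Petersen and Vasy proved that modes are analytic at every nondegenerate analytic Killing horizon [7]. They point out that their method requires the horizon Killing field. The asymptotically flat Kerr problem is treated in [8,9].

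Without circularity, that Killing field may not exist. An exact example is the disformed Kerr BH [10]. The horizon then separates from the *rotosurface*, the limiting surface for stationary observers, and its generators drift in latitude [10,11]. The usual definitions of surface gravity disagree and are not constant [12]. In part of the parameter space there is no twice differentiable candidate horizon [10]. Equation (1) then has no meaning, and to our knowledge no replacement has been established beyond small deformations.

In this paper we find the replacement. We identify the invariants that take over from $\kappa_H$ and $\Omega_H$, derive the boundary condition from causality, and extend the regularity and analyticity theorems to non-Killing horizons.

Several tools are borrowed. Commuting with a transverse derivative is the redshift argument of [13,5]. Exponentially weighted multipliers are classical for equations of mixed type [14]. Related dynamics, with saddles, nodes and foci, has been analyzed microlocally in other problems [15]. The main new step is an explicit multiplier that needs positivity only on a distinguished set of circles and has the right sign on a Lipschitz horizon.

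Section II contains the derivation, with conclusions stated as Results 1–3. Section III recovers Eq. (1) and treats the disformed Kerr BH. Section IV discusses the scope of the results. We set $G=c=1$.

## II. Boundary conditions for general perturbations

### A. Killing horizons

In ingoing coordinates, the two local behaviors at a Killing horizon are $1$ and $(r-r_H)^\lambda$, with $\lambda=i(\omega-m\Omega_H)/\kappa_H$. Equation (1) discards the second. For a damped mode $\operatorname{Re}\lambda>0$, so finiteness of the field does not exclude an outgoing admixture.

Differentiability does exclude it. For noninteger $\lambda$ with $\operatorname{Re}\lambda<k+\frac12$, the outgoing wave lacks $k+1$ square-integrable derivatives. This form of the condition [4,5] is the one that we generalize.

### B. A general metric

Let $(t,r,\theta,\varphi)$ be horizon-penetrating coordinates, with Killing vectors $\partial_t$ and $\partial_\varphi$. The slices of constant $t$ are spacelike, and $t$ increases to the future. We work on

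$$\mathcal E=\{r>h(\theta)\}\subset\mathbb R^3,$$

where $h$ is positive and Lipschitz. All background fields are smooth on a neighborhood of $\bar{\mathcal E}$, including the axis. We assume the gauge

$$g^{r\theta}=0,\qquad g^{\theta\theta}>0,\qquad\text{and set}\quad\Delta(r,\theta)\equiv g^{rr}/g^{\theta\theta}.\tag{2}$$

This is part of the orthogonal gauge of Babichev and Mazza [11], and it does not imply circularity. The rotosurface is $\Delta=0$. Let $\mathcal R$ be the part of $\bar{\mathcal E}$ where $\Delta\le0$.

We require that light cones tilt inward in $\mathcal R$ and that nothing enters through the inner boundary:

$$g^{tr}>0\ \text{ on }\mathcal R,\qquad \Delta+h'^2\le0\ \text{ almost everywhere on }r=h.\tag{3}$$

The boundary may be a spacelike surface inside the hole. It may also be the event horizon itself, whenever that is a Lipschitz graph.

The *critical circles* form the set

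$$Z=\{\Delta=0,\ \partial_\theta\Delta=0\}\subset\bar{\mathcal E},\tag{4}$$

which includes the poles of the rotosurface. On $Z$ the gradient of $r$ is null and equals $g^{tr}K$, where $K=\partial_t+\Omega\,\partial_\varphi$. Given a regular, real, invariant gauge potential $A_\mu$, we define on $Z$

$$\Omega=\frac{g^{r\varphi}}{g^{tr}},\qquad\kappa=\frac{\partial_rg^{rr}}{2g^{tr}},\qquad U=-A_\mu K^\mu.\tag{5}$$

The identity $\nabla^\nu r\,\nabla_\nu\nabla_\mu r=\frac12\partial_\mu g^{rr}$ gives $K^\nu\nabla_\nu K^\mu=\kappa K^\mu$. It also shows that the critical circles carry exactly those symmetry orbits that are null geodesics with zero energy and angular momentum. Hence (4) and (5) are independent of the coordinates.

Our nondegeneracy assumption is

$$\kappa>0\quad\text{on }Z.\tag{6}$$

No sign is required of any surface gravity elsewhere on the horizon.

The perturbation is a column $\Phi$ of finitely many complex functions obeying

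$$\mathcal P\Phi\equiv\big(g^{\mu\nu}\hat\nabla_\mu\hat\nabla_\nu+\mathcal B^\mu\hat\nabla_\mu+\mathcal C\big)\Phi=0,\qquad\hat\nabla_\mu=\nabla_\mu-ieA_\mu,\tag{7}$$

with matrix coefficients $\mathcal B^\mu$ and $\mathcal C$. A mode has the form

$$\Phi=e^{-i\omega t}u,\qquad\partial_\varphi u=i\mathsf m u,\tag{8}$$

where $\mathsf m$ is a constant diagonal integer matrix. We assume that $\mathcal P$ commutes with $\partial_t$ and $\partial_\varphi-i\mathsf m$. For scalars $\mathsf m=m$. Tensor wave equations are included by taking Cartesian components in a helicity basis.

Asymptotic flatness will mean that the Cartesian coefficients of $\mathcal P$ tend, with all derivatives, to those of $-\partial_t^2+\nabla^2_{\mathbb R^3}-\mu^2$, where $\mu\ge0$. In particular $\mathcal R$ is compact.

Write $\mathcal P\Phi=e^{-i\omega t}P(\omega)u$. From now on, $\nabla$ without an index is the gradient on the unit sphere. Regularity at the axis makes $g^{\theta\theta}$, $g^{r\varphi}$, $g^{\theta\varphi}/\sin\theta$ and $g^{\varphi\varphi}-g^{\theta\theta}/\sin^2\theta$ smooth. We can therefore use (8) to lower the order of every second-order term not displayed in

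$$\frac{P(\omega)u}{g^{\theta\theta}}=Lu\equiv\partial_r(\Delta\,\partial_ru)+\nabla^2u+\mathsf A\,\partial_ru+\mathsf B\cdot\nabla u+\mathsf Cu.\tag{9}$$

The coefficients are smooth, and $L$ is elliptic outside $\mathcal R$. On the rotosurface,

$$g^{\theta\theta}\mathsf A=-2i\omega g^{tr}+2i\mathsf m g^{r\varphi}-2ieA^r+\mathcal B^r.$$

Writing $\Delta_r=\partial_r\Delta$, we define on $Z$ the *exponent matrix*

$$\Lambda\equiv-\frac{\mathsf A}{\Delta_r}=\frac{i(\omega-\mathsf m\Omega-eU)}{\kappa}-\frac{\mathcal B^r}{\partial_rg^{rr}}.\tag{10}$$

For each integer $k\ge0$, let

$$\Pi_k=\{\omega:\ \operatorname{Re}\lambda<k+\tfrac12\text{ for every eigenvalue }\lambda\text{ of }\Lambda\text{ on }Z\}.\tag{11}$$

These sets are half-planes that exhaust $\mathbb C$. If $\mathcal B^r=0$ on $Z$, then $\Pi_k$ is

$$\operatorname{Im}\omega>-(k+\tfrac12)\,\kappa_*,\qquad\kappa_*=\min_Z\kappa.\tag{12}$$

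### C. Estimate near the horizon

In this subsection, functions are smooth on $\bar{\mathcal E}$ and vanish beyond some fixed radius. They need not satisfy (8). Integrals and divergences refer to the measure $dr\,dS$. We write $\|\cdot\|_k$ for the Sobolev $H^k$ norm and $\|\cdot\|$ for the $L^2$ norm.

Suppose that the eigenvalues of $\mathsf S\equiv\mathsf A+\frac12\Delta_r$ have positive real part on $Z$. We shall show that

$$\|w\|_1\le C(\|Lw\|+\|w\|).\tag{13}$$

*Choice of basis.* Near $Z$, the positive matrix $\mathsf M=\int_0^\infty e^{-s\mathsf S^\dagger}e^{-s\mathsf S}ds$ solves $\mathsf S^\dagger\mathsf M+\mathsf M\mathsf S=1$. Extend it smoothly as a positive matrix. The operator $\mathsf M^{1/2}L\mathsf M^{-1/2}$ again has the form (9), and on $Z$ its matrix $\mathsf S$ has Hermitian part $\frac12\mathsf M^{-1}$. We may thus assume that the Hermitian part of $\mathsf S$ is positive on $Z$.

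*The multiplier.* Let $q$ be the contravariant tensor with quadratic form $q(w)=\Delta|w_r|^2+|\nabla w|^2$, and put $q^\sharp w=(\Delta w_r,\nabla w)$. Take a real vector field $V$ tangent to the spheres, a real function $\sigma$ and a constant $\gamma$. Set $X=\partial_r+V$ and

$$J=e^{\gamma r}\big[\operatorname{Re}\langle q^\sharp w,Xw+\sigma w\rangle-\tfrac12q(w)X\big].$$

The product rule gives

$$\begin{aligned}e^{\gamma r}\operatorname{Re}\langle Lw,Xw+\sigma w\rangle={}&\operatorname{div}J+e^{\gamma r}Q+O(|w|^2+|w||dw|),\\Q={}&Q_0-\gamma\Delta\operatorname{Re}\langle w_r,Xw\rangle+\big[\tfrac12(\gamma+\operatorname{div}V)-\sigma\big]q(w),\\Q_0={}&\tfrac12(\mathcal L_Xq)(w)+\operatorname{Re}\langle\mathsf Aw_r+\mathsf B\cdot\nabla w,Xw\rangle.\end{aligned}\tag{14}$$

Since $(\mathcal L_Xq)^{rr}=X\Delta$, we have

$$Q_0=\operatorname{Re}\langle\mathsf Sw_r,w_r\rangle+\tfrac12(V\cdot\nabla\Delta)|w_r|^2\qquad\text{when }\nabla w=0.\tag{15}$$

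On the rotosurface, $\nabla\Delta$ vanishes only on $Z$. By compactness there is a constant $b>0$ such that $\mathsf S+\frac12b|\nabla\Delta|^2$ has positive Hermitian part on the whole rotosurface. Take $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0(0)=1$, and choose

$$\begin{gathered}\delta=1+2b^2\max|\nabla\Delta|^2,\qquad V=b\,\chi_0(\delta\Delta)\nabla\Delta,\\\sigma=\tfrac12(\gamma+\operatorname{div}V)-\gamma e^{\delta\Delta}.\end{gathered}\tag{16}$$

The maximum is over the bounded region under consideration. Then $|V|^2\le\delta/2$ and $|\Delta||V|^2\le\frac12$. Moreover $Q=Q_0+\gamma Q_1$, where

$$Q_1=\delta E\,|\Delta w_r|^2+e^{\delta\Delta}|\nabla w|^2-\operatorname{Re}\langle\Delta w_r,V\cdot\nabla w\rangle,\qquad E=\frac{e^{\delta\Delta}-1}{\delta\Delta}>0.\tag{17}$$

On the support of $V$,

$$4\delta Ee^{\delta\Delta}\ge4\delta(1-e^{-1})e^{-1}>\delta/2\ge|V|^2.$$

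Hence $Q_1$ is everywhere positive definite in the variables $(\Delta w_r,\nabla w)$. It vanishes for $dw\ne0$ only if $\Delta=0$ and $\nabla w=0$, and there $Q_0>0$ by (15). Neither $Q_0$ nor $Q_1$ depends on $\gamma$. Compactness therefore gives $Q\ge c|dw|^2$, with $c>0$, once $\gamma$ is large.

*The boundary term.* On $r=h$ write $\Delta=-s^2$ with $s\ge0$, and set $\nabla h=s\mathbf n$ and $\mathbf v=sV$. By (3) we may take $|\mathbf n|\le1$, and by (16) we have $|\mathbf v|^2\le\frac12$. Regard $\ell=(1,\mathbf n)$ and $\ell'=(1,\mathbf v)$ as vectors, and $\zeta=(sw_r,\nabla w)$ as a covector, in three-dimensional Minkowski space. Then $\int\operatorname{div}J=\int e^{\gamma h}\mathcal F\,dS$, where

$$\begin{gathered}\mathcal F=T(\ell,\ell')+s\sigma\operatorname{Re}\langle\zeta(\ell),w\rangle,\\T(\ell,\ell')=\operatorname{Re}\langle\zeta(\ell),\zeta(\ell')\rangle+\tfrac12(1-\mathbf n\cdot\mathbf v)\,q(w).\end{gathered}$$

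Here $T$ is the stress tensor of a massless field with gradient $\zeta$, so it is nonnegative on pairs of future causal vectors. The vector $\ell'-\ell/8$ is future causal. The reversed Cauchy–Schwarz inequality gives $T(\ell,\ell)\ge\frac12|\zeta(\ell)|^2$. Consequently

$$\mathcal F\ge\tfrac1{16}|\zeta(\ell)|^2-s|\sigma||\zeta(\ell)||w|\ge-4|\Delta|\sigma^2|w|^2.\tag{18}$$

Integration along radial lines gives $\int_{r=h}|w|^2dS\le2\|w\|\|w_r\|$. Integrating (14) now yields $c\|dw\|^2\le C(\|Lw\|+\|w\|)\|w\|_1$, which proves (13).

*Higher derivatives.* Let $\omega\in\Pi_k$ and $L_k=L+k\Delta_r\partial_r$. For this operator $\mathsf S=\Delta_r(k+\frac12-\Lambda)$ on $Z$. By (6) and (11), it obeys (13).

Let $\Gamma$ be a product of $k-j$ rotation generators of the sphere, and put $w=\partial_r^j\Gamma u$. Both $\partial_r$ and $\Gamma$ commute with $\nabla^2$, so

$$L_kw=\partial_r^j\Gamma Lu+(k-j)\Delta_r\partial_r^{j+1}\Gamma u+\sum_{\Gamma'}c_{\Gamma'}\,\partial_r^{j+2}\Gamma'u+\dots\tag{19}$$

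Here $\Gamma'$ has $k-j-1$ factors, the $c_{\Gamma'}$ are smooth, and the dots contain at most $k$ derivatives of $u$. For $j=k$ the second and third terms are absent. For $j<k$ they are first derivatives of the functions $\partial_r^{j+1}\Gamma'u$. Applying (13) successively for $j=k,k-1,\dots,0$, we obtain

$$\|u\|_{k+1}\le C(\|Lu\|_k+\|u\|_k),\qquad\omega\in\Pi_k.\tag{20}$$

### D. Boundary condition at spatial infinity

From now on $H^k$ is the Euclidean Sobolev space of functions on $\mathcal E$ that satisfy (8). Define

$$\mathcal X_k=\{u\in H^{k+1}:\ P(0)u\in H^k\},$$

with the graph norm. Since $P(\omega)-P(0)$ has first order, every $P(\omega)$ maps $\mathcal X_k$ to $H^k$.

Smooth functions of bounded support are dense in $\mathcal X_k$. To see this, localize and mollify with a kernel supported in a narrow outward cone, which samples only $\mathcal E$ because $h$ is Lipschitz. By Friedrichs' lemma [16], the commutator of the mollifier with $P(0)$, applied to $u\in H^{k+1}$, tends to zero in $H^k$. Averaging over rotations restores (8). Hence (20) applies to cut-off elements of $\mathcal X_k$.

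*The retarded solution.* By (3), the covectors $dr-s\,dh$ with $0\le s\le1$ are causal at the inner boundary and share one time orientation. Energy can therefore only leave $\mathcal E$ there. The usual energy $\mathscr E$ of the $t$ slices, including a term $\|\Phi\|^2$, thus obeys

$$d\mathscr E/dt\le C\mathscr E+C\|\mathcal P\Phi\|^2.$$

For a mode, $d\mathscr E/dt=2(\operatorname{Im}\omega)\mathscr E$. Hence $\|u\|_1\le C\|P(\omega)u\|$ for large $\operatorname{Im}\omega$, and $P(\omega)$ is then injective on $\mathcal X_k$.

Given $f\in H^k$, extend $f$ and the coefficients to $\mathbb R^3$, keeping the slices spacelike. Let $\Phi$ be the retarded solution of $\mathcal P\Phi=\delta(t)f$. Standard hyperbolic estimates give $\|\Phi(t)\|_{k+1}\le Ce^{Ct}\|f\|_k$. For large $\operatorname{Im}\omega$, the *retarded response*

$$\mathcal G(\omega)f=\int_0^\infty e^{i\omega t}\,\Phi(t)|_{\mathcal E}\,dt\tag{21}$$

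has $k+1$ square-integrable derivatives and solves $P(\omega)u=f$. By uniqueness it satisfies (8). Thus $P(\omega):\mathcal X_k\to H^k$ is invertible for such $\omega$, with inverse $\mathcal G(\omega)$.

*The outgoing condition.* We impose it by complex scaling [17]. Suppose that for large $|r|$ the coefficients extend holomorphically to $|\arg r|<\vartheta_0<\pi/2$, with the same limits holding uniformly. For $\frac12<|z|<2$ and $|\arg z|<\vartheta_0$, let $P_z(\omega)$ be the operator $P(\omega)$ on the contour

$$r_z=r+(z-1)F(r).\tag{22}$$

Here $F$ is smooth, $F=0$ for $r\le R$, $0\le F'\le1$, and $F'=1$ for $r\ge R+1$. The boundary condition at infinity is square integrability on this contour. For $z=1$ the holomorphy assumption is not needed.

Both $r_z/r$ and $r_z'$ lie on the segment from $1$ to $z$. The two terms of the flat symbol $\xi^2/r_z'^2+|\eta|^2/r_z^2$ therefore lie in a sector of opening less than $2\vartheta_0<\pi$. For $R$ large, $P_z$ is thus uniformly elliptic on $r\ge R-1$. Elements of $\mathcal X_k$ belong to $H^{k+2}$ on $r\ge R$, so $P_z(\omega):\mathcal X_k\to H^k$ is holomorphic in $(z,\omega)$.

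At infinity, $P_z(\omega)$ tends to $z^{-2}\nabla^2_{\mathbb R^3}+\omega^2-\mu^2$. By Fourier transformation, this limit is invertible from $H^{k+2}(\mathbb R^3)$ to $H^k(\mathbb R^3)$ if

$$z^2(\omega^2-\mu^2)\notin[0,\infty).\tag{23}$$

Combine this inverse at large $r$, the estimate (20) near $\mathcal R$, and interior elliptic estimates in between. The last also control the commutators with the cutoffs. For $\omega\in\Pi_k$ satisfying (23), and some finite $R'$, we get

$$\|u\|_{\mathcal X_k}\le C\big(\|P_z(\omega)u\|_k+\|u\|_{H^k(r<R')}\big).\tag{24}$$

The last term is compact, so $P_z(\omega)$ has finite-dimensional kernel and closed range. The index of such operators is locally constant [18].

Let $\mathcal O_{k,z}$ be the connected component of the set of these frequencies that contains $is$ for all large $s$. We can deform $(1,is)$ to $(z,is)$ and then to any $(z,\omega)$ with $\omega\in\mathcal O_{k,z}$. Since $P(is)$ is invertible, the index is zero throughout.

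For fixed large $s$, the analytic Fredholm theorem makes $P_z(is)^{-1}$ meromorphic in $z$. For real $z$, Eq. (22) is a change of coordinate that fixes $r\le R$. Thus, for sources and observation points in $r<R$, we have $P_z(is)^{-1}=\mathcal G(is)$ for real $z$, and hence for complex $z$. Choose $z$ away from the poles at one value of $s$. The equality then holds for an interval of $s$, and the analytic Fredholm theorem in $\omega$ gives the following conclusion.

**Result 1.** *Take $z=1$ or, under the holomorphy assumption, any $z$ outside a discrete set. On $\mathcal O_{k,z}$ the operator $P_z(\omega):\mathcal X_k\to H^k$ is Fredholm of index zero. It is invertible except at a discrete set of frequencies of finite multiplicity. Within $r<R$, its inverse is the meromorphic continuation of the retarded response.*

The exceptional frequencies are the QNM frequencies. For $\mu=0$, the region $\mathcal O_{k,z}$ is $\Pi_k\cap\{\operatorname{Im}(z\omega)>0\}$. For $\mu>0$ and $z=1$, it is $\Pi_k$ without the real rays $|\omega|\ge\mu$, and the modes are quasibound states.

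### E. Boundary condition at horizon

Result 1 shows that $H^{k+1}$ regularity selects the causal solution. We now determine what it implies locally. Let $\omega\in\Pi_k$, and let $u$ be a mode solution of class $H^{k+1}$ on the part of $\mathcal E$ near $\mathcal R$. Nothing is assumed about $u$ at infinity.

*Smoothness.* Let $\chi$ be an axisymmetric cutoff equal to one near $\mathcal R$. By elliptic regularity, $f=P(\omega)(\chi u)$ is smooth. Change $\mathcal C$ outside the support of $\chi$ so that $\mu>|\omega|$. Then $P(\omega)$ defines operators $T_l:\mathcal X_l\to H^l$ of index zero for all $l\ge k$.

Since $H^l$ is dense in $H^k$, the natural map $\operatorname{coker}T_l\to\operatorname{coker}T_k$ is onto. Therefore

$$\dim\ker T_k\ge\dim\ker T_l=\dim\operatorname{coker}T_l\ge\dim\operatorname{coker}T_k=\dim\ker T_k.$$

So the kernels coincide and the map of cokernels is bijective. As $f\in H^l$ lies in the range of $T_k$, it equals $T_lu'$ for some $u'\in\mathcal X_l$. Then $\chi u-u'\in\ker T_k=\ker T_l$. Hence $\chi u\in H^{l+1}$ for every $l$.

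*Localization.* Suppose now that $h=r_0$ is constant and that $\Delta<0$ there. Let $u$ be any distributional mode solution that is $H^{k+1}$ near $Z$.

We use propagation of singularities for a scalar real principal symbol [19]: the $H^{k+1}$ wavefront set of a solution lies in the characteristic set and is invariant under the Hamilton flow. Here the symbol is $\Delta\xi^2+|\eta|^2$, and $\xi\ne0$ on the characteristic set. With $p=\eta/\xi$ and $y\in S^2$, the flow divided by $\xi$ is

$$\frac{dr}{ds}=2\Delta=-2|p|^2,\qquad\frac{dy}{ds}=2p,\qquad\frac{Dp}{ds}=\Delta_r\,p-\nabla\Delta.\tag{25}$$

As $s\to-\infty$, the radius is nondecreasing and the curve stays in the compact set $\mathcal R$. Its limit set is invariant and has constant $r$. On that set $p=0$, and hence $\Delta=0$ and $\nabla\Delta=0$.

Every characteristic thus enters the neighborhood of $Z$ where $u$ is regular. So $u\in H^{k+1}_{\rm loc}(\mathcal E)$, and the smoothness argument applies with $r_0$ slightly increased.

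*Analyticity.* Return to a general $h$. Suppose that the coefficients are analytic near $\mathcal R$ and that $\Delta_r>0$ on the whole rotosurface.

The substitution $\tilde r=-e^{-\nu r}$ preserves (3) and the form (9). It replaces $\Delta_r$ by a positive multiple of $\Delta_r-2\nu\Delta$. Taking $\nu$ large, we may assume $\Delta_r>0$ on $\mathcal R$. Choose $\epsilon>0$ and $\chi$ so that, on the support of $\chi$, the coefficients are analytic and $\Delta_r+\epsilon\Delta>0$.

Apply (14) to $L_l$, with $V=0$, $\gamma=0$ and $\sigma=-\epsilon l$. Then

$$Q=l\big[(\Delta_r+\epsilon\Delta)|w_r|^2+\epsilon|\nabla w|^2\big]+O(|dw|^2).$$

The remainder in (14) and the boundary term (18) contribute at most $Cl^2\|w\|\|w\|_1$. For large $l$ and $w$ supported in the support of $\chi$, it follows that

$$\|w\|_1\le C\big(l^{-1}\|L_lw\|+l\|w\|\big),\tag{26}$$

with $C$ independent of $l$. Differentiating $Lu=0$, and denoting radial derivatives by superscripts, gives

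$$-L_lu^{(l)}=\sum_{j=1}^l\left[\binom{l+1}{j+1}\Delta^{(j+1)}\partial_r+\binom lj\big(\mathsf A^{(j)}\partial_r+\mathsf B^{(j)}\cdot\nabla+\mathsf C^{(j)}\big)\right]u^{(l-j)}.$$

By Cauchy's estimates, the coefficients in the $j$th term are at most $C^j(l+1)!/(l-j)!$. On the support of $d\chi$ the equation is elliptic, so $u$ is analytic there [20]. With $a_l=\|\chi u^{(l)}\|_1/l!$, Eq. (26) therefore yields

$$a_l\le C^l+\sum_{j=1}^lC^ja_{l-j}$$

for large $l$. Induction gives $a_l\le C'(3C)^l$.

Locally, $u$ thus extends holomorphically to complex radii $r+i\rho$, with values in $H^1$ of an angular patch. The radius of convergence is uniform, so the extension passes through $r=h$. It is annihilated by $L$ and by $\partial_r^2+\partial_\rho^2$. Hence it is annihilated by $L+C''(\partial_r^2+\partial_\rho^2)$, which for large $C''$ is elliptic with analytic coefficients. It is therefore analytic in all variables [20].

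We arrive at the boundary condition at the horizon.

**Result 2.** *Let $\omega\in\Pi_k$, so that all eigenvalues of (10) have real part below $k+\frac12$. Call a mode solution ingoing if it has $k+1$ square-integrable derivatives in $\mathcal E$ near $\mathcal R$.*

*(i) Every ingoing mode is smooth up to the inner boundary. The condition is thus the same for all admissible $k$.*

*(ii) If the inner boundary is a sphere $r=r_0$ on which $\Delta<0$, then $H^{k+1}$ regularity near $Z$ alone implies smoothness throughout $r>r_0$.*

*(iii) If the coefficients are analytic near $\mathcal R$ and $\Delta_r>0$ on the rotosurface, every ingoing mode continues analytically through the inner boundary, even if that boundary is only Lipschitz.*

### F. Optimality of the threshold

Suppose that $\Lambda$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda=k+\frac12$ at a point of $Z$ in the interior of $\mathcal E$. Center coordinates $(x,y)$ there, with $x$ radial. Off the axis, $y\in\mathbb R$ is the latitude. On the axis, $y\in\mathbb R^2$ is a normal coordinate on the sphere. Then

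$$\Delta=\alpha x+\beta|y|^2+O(x^2+|x||y|+|y|^3),\qquad\alpha>0.$$

Multiply the eigenvector by $w(x/\tau^2,y/\tau)$, with $w$ smooth and compactly supported, and give it the azimuthal dependence (8). On the axis $\Lambda$ commutes with $\mathsf m$, so we use a common eigenvector and a function $w$ with the matching azimuthal number. As $\tau\to0$, the operator $\tau^2L$ acts on $w$, up to errors $O(\tau)$, as

$$L_{\rm mod}=\partial_x(\alpha x+\beta|y|^2)\partial_x+\nabla_y^2-\alpha\lambda\,\partial_x.\tag{27}$$

If $P_z(\omega)$ were Fredholm, we would have $\|u\|_{k+1}\le C(\|P_z(\omega)u\|_k+\|u\|)$. Radial derivatives dominate both sides as $\tau\to0$, so

$$\|\partial_x^{k+1}w\|\le C\|\partial_x^kL_{\rm mod}w\|.\tag{28}$$

By density this extends to Schwartz functions.

Fourier transform in $x$, and write $\hat w=\xi^{-1-\lambda}\psi(\xi,y)$ for $\xi>0$. The equation $L_{\rm mod}w=0$ becomes

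$$i\alpha\xi^2\partial_\xi\psi=(\nabla_y^2-\beta\xi^2|y|^2)\psi.$$

This is a Schrödinger equation with a real quadratic Hamiltonian. It preserves the $L^2_y$ norm, the Schwartz class and the azimuthal number. Take a normalized Schwartz solution and set

$$\hat w_N=\chi_0(N^{-1}\ln\xi)\,\xi^{-1-\lambda}\psi,\qquad\text{so that}\qquad\widehat{L_{\rm mod}w_N}=-i\alpha N^{-1}\chi_0'\,\xi^{-\lambda}\psi.$$

Since $\operatorname{Re}\lambda=k+\frac12$, Plancherel's theorem gives

$$\|\partial_x^{k+1}w_N\|^2=N\|\chi_0\|^2,\qquad\|\partial_x^kL_{\rm mod}w_N\|^2=\alpha^2N^{-1}\|\chi_0'\|^2.$$

This contradicts (28) as $N\to\infty$.

**Result 3.** *If $Z$ lies in the interior of $\mathcal E$, then $P_z(\omega):\mathcal X_k\to H^k$ fails to be Fredholm at every frequency on the edge of $\Pi_k$. In particular, $\kappa_*$ in (12) cannot be replaced by any larger number.*

The model (27) also illustrates why inserting local values into (1) is not enough. Direct substitution gives its singular solutions

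$$w=(x+c|y|^2)^{\lambda-2dc/\alpha},\qquad4c^2-\alpha c+\beta=0,\tag{29}$$

where $d$ is the dimension of $y$. A curved rotosurface, $\beta\neq0$, shifts the exponent. For $16\beta>\alpha^2$ the constant $c$ is complex, and the singularity is confined to the critical circle.

## III. Cases revisited

**Horizons that coincide with the rotosurface.** Suppose that $\Delta$ vanishes exactly on $r=r_H$, and take $h=r_H$. Then $Z$ is the entire horizon, although $\kappa$, $\Omega$ and $U$ may depend on $\theta$. This is the minimal case of [11,12]. Unlike the general case, it is within reach of the radial-point methods of [4,6].

Let $\mathsf m=m$ and $\mathcal B^r=0$. Near the horizon, pass to coordinates of Boyer–Lindquist type and to a gauge with $A^r=0$:

$$\bar t=t-\int\frac{g^{tr}}{g^{rr}}dr,\qquad\bar\varphi=\varphi-\int\frac{g^{r\varphi}}{g^{rr}}dr,\qquad\bar\Phi=\Phi\exp\Big(-ie\int\frac{A^r}{g^{rr}}dr\Big).$$

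Up to smooth terms, the three integrals equal $(1,\Omega,-U)\ln(r-r_H)/2\kappa$. By Result 2, a mode $\bar\Phi=e^{-i\omega\bar t+im\bar\varphi}\phi$ is ingoing exactly when

$$\phi=(r-r_H)^{-i[\omega-m\Omega(\theta)-eU(\theta)]/2\kappa(\theta)}\times\text{smooth}.\tag{30}$$

For the circular metrics of [3], $\Delta=r(r-r_H)$, $\kappa=\kappa_H$ and $\Omega=\Omega_H$. Setting $e=0$ recovers Eq. (1), now as a consequence of causality. The field mass does not enter.

**The disformed Kerr BH.** This metric is $g_{\rm Kerr}-D\,d\tau^2$ with $D>-1$, where $\tau$ is Doran's time coordinate [10,21]. Write the seed mass as $(1+D)M$, and put $t=\sqrt{1+D}\,\tau$ and $\Sigma=r^2+a^2\cos^2\theta$. Inverting the rank-one deformation in Doran coordinates gives

$$\begin{aligned}g^{-1}={}&-\partial_t^2+\frac{\Delta\partial_r^2+\partial_\theta^2}{\Sigma}+\frac{\partial_\varphi^2}{(r^2+a^2)\sin^2\theta}\\&+\frac{2\sqrt{2Mr(r^2+a^2)}}{\Sigma}\,\partial_r\Big(\partial_t+\frac{a\sqrt{1+D}}{r^2+a^2}\,\partial_\varphi\Big),\\\Delta={}&r^2-2Mr+a^2+\frac{2DMa^2r\sin^2\theta}{\Sigma}.\end{aligned}\tag{31}$$

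The gauge (2) holds, $g^{tr}>0$, and the metric is analytic and satisfies the assumptions at infinity. Since

$$\partial_\theta\Delta=4DMa^2r(r^2+a^2)\sin\theta\cos\theta/\Sigma^2,$$

for $aD\ne0$ the critical circles lie only on the axis and the equator. Let $r_p=M+\sqrt{M^2-a^2}$, and let $r_e$ be the largest real root of $r^3-2Mr^2+a^2r+2DMa^2$. We also need

$$\Delta_r=2(r-M)-2DMa^2\sin^2\theta\,(r^2-a^2\cos^2\theta)/\Sigma^2.$$

We consider two parameter ranges.

1. Let $-1<D<0$ and $0<a<M$, and take any $r_0\in(M,r_p)$. Then $\Delta(r_0,\theta)\le\Delta(r_0,0)<0$, and $\Delta_r>0$ for $r\ge r_0$.

2. Let $D>0$ and $a>0$, with $r_e$ positive and simple. Then $\Delta\le\Delta(r,\frac\pi2)$ and $\Delta_r\ge\Delta_r(r,\frac\pi2)$. The last function increases with $r$ and is positive at $r_e$. The same two conclusions follow for $r_0$ slightly below $r_e$.

In both ranges all hypotheses of Results 1–3 hold with $h=r_0$. The set $Z$ consists of the two poles at $r_p$ and the equatorial circle at $r_e$, where

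$$\kappa_p=\frac{r_p-M}{r_p^2+a^2},\qquad\kappa_e=\frac{3r_e^2-4Mr_e+a^2}{2r_e\sqrt{2Mr_e(r_e^2+a^2)}},\qquad\Omega_{p,e}=\frac{a\sqrt{1+D}}{r_{p,e}^2+a^2}.\tag{32}$$

Consider a Klein–Gordon field of any mass, with $\operatorname{Im}\omega>-(k+\frac12)\min(\kappa_p,\kappa_e)$. The ingoing condition is $H^{k+1}$ regularity at these three places. The modes are then analytic on $r>r_0$, and the spectrum in $\mathcal O_{k,z}$ is discrete.

The first range includes the spins for which Ref. [10] excludes a twice differentiable horizon. Their obstruction at the equator is exactly the condition $16\beta>\alpha^2$ below Eq. (29). The perturbation problem remains well posed there.

## IV. Discussion

We have shown that the ingoing boundary condition needs neither circularity, nor a Killing generator, nor a smooth horizon. The horizon constants are replaced by the invariants (5) of the critical circles. The exponent matrix (10) fixes the optimal regularity threshold, and regularity above it reproduces the retarded solution.

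In practice, the horizon need not be located. One can place the inner edge of a numerical grid on a sphere satisfying (3), expand in smooth basis functions, and prescribe no data there. Under the hypotheses of Result 2(iii), the exact modes are analytic on that part of the grid, so their spectral expansions converge exponentially.

The proofs have definite limits. The gauge (2) is assumed globally, whereas Ref. [11] establishes it only locally. Extremal critical circles are excluded by (6). All components of $\Phi$ must propagate on one light cone, so gauge fields must first be put in wave form. Theories with several characteristic cones, such as scalar–Gauss–Bonnet gravity at finite coupling, are not covered, although the postulate of [3] is meant to include them. Finally, we have not located the QNM frequencies or addressed stability.
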